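\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\disc}{{\rm disc}}
\newcommand{\OO}{{\rm O}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kx}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tD}{\widetilde{D}}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[Finiteness via Poincar\'e series]{Finiteness of polarized hyperk\"ahler manifolds via Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

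\begin{abstract}\noindent
Up to automorphisms, a compact hyperk\"ahler manifold carries only finitely many ample line bundles of a given degree. We deduce this from Matsusaka's boundedness and the local Torelli theorem by an elementary argument. An explicit Poincar\'e series, evaluated on the periods of an algebraic family, grows at most polynomially, and Liouville's theorem does the rest. No coarse moduli space is constructed, nothing is compactified, and no algebraicity or extension theorem for period maps is used.
\end{abstract}

\maketitle

This note gives an elementary proof of a known finiteness theorem for compact hyperk\"ahler (i.e.\ irreducible holomorphic symplectic) manifolds. We begin with the statement and with the ways in which it has been proved so far.

\subsection{} The result in question is \cite[Thm.\ 0.1]{Huy}.

\begin{thm}\label{thm:main}
Let $X_0$ be a compact hyperk\"ahler manifold of dimension $2n$ and let $d>0$. Then there are only finitely many isomorphism classes of pairs $(X,L)$ with $X\cong X_0$ and $L$ an ample line bundle of degree $(L)^{2n}=d$.
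\end{thm}

For K3 surfaces the theorem is due to Sterk \cite{Sterk}, and its counterpart for abelian varieties to Narasimhan and Nori \cite{NN}. It is implied by the Kawamata--Morrison cone conjecture, whose proof for hyperk\"ahler manifolds \cite{AV} rests on the global Torelli theorem and on ergodic theory.

\subsection{} The more direct proofs all need to know that a fibre of the period map, a priori only an analytic set, does not have infinitely many components running off to infinity.

Huybrechts \cite{Huy} obtains this from three theorems: the moduli space is quasi-projective \cite{Viehweg}, so is the arithmetic quotient of the period domain \cite{BB}, and the period map between the two is algebraic \cite{Borel}. He also sketches arguments via the global Torelli theorem and via the Kuga--Satake construction. As he points out, one can instead follow Szendr\H{o}i's treatment of Calabi--Yau threefolds \cite{Sz}, see also \cite{JL}. There the base is compactified by a normal crossing divisor and Griffiths' theorem \cite{Gr} extends the period map to a proper one. Recently, Serebrennikov \cite{Se1,Se2} has generalized Theorem \ref{thm:main} to all projective manifolds with torsion canonical bundle. He works directly with a bounded family and invokes the algebraicity of period maps proved by o-minimal methods in \cite{BBT}.

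\subsection{} For hyperk\"ahler manifolds none of these results is needed. Consider a projective family over a smooth affine base $B$, with symplectic forms $\sigma_t$ that depend algebraically on $t\in B$. Two inequivalent periods are separated by an explicit Poincar\'e series $F$, and counting integral matrices shows $|F(\sigma)|\leq C\,(\sigma.\bar\sigma)^{-k/2}$ (Section \ref{sec:Poinc}). A comparison of $(\sigma_t\bar\sigma_t)^n$ with the Fubini--Study volume form shows that $(\sigma_t.\bar\sigma_t)^{-1}$ has polynomial growth. Hence so has the holomorphic function $F(\sigma_t)$, and by Liouville's theorem its zeros are not Zariski dense unless it vanishes identically (Section \ref{sec:growth}).

The argument sees $X_0$ only through its transcendental lattice $T(X_0)\coloneqq\NS(X_0)^\perp\subset H^2(X_0,\ZZ)$. So, what we prove in Section \ref{sec:fin} is the following.

\begin{thm}\label{thm:T}
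Let $X_0$ be a projective hyperk\"ahler manifold and let $n,d>0$. Then there are only finitely many isomorphism classes of polarized hyperk\"ahler manifolds $(X,L)$ of dimension $2n$ and degree $d$ that admit a Hodge isometry $T(X)\cong T(X_0)$.
\end{thm}

This contains Theorem \ref{thm:main}, which is trivial for non-projective $X_0$. There is no restriction on the deformation type or on $b_2$. Besides textbook material and the basic properties of the Beauville--Bogomolov form, the proof uses boundedness and the local Torelli theorem, both stated in Section \ref{sec:inputs}. These two also enter the proofs in \cite{Huy,Sz}.

\subsection{} Much of what follows has a history. The outline (a bounded family, finitely many periods, local Torelli) is that of \cite{Sz,Huy}, and its formulation in terms of a Zariski dense set of fibres appears in \cite{Se1}. Boundedness of Poincar\'e series and their use for separating orbits are classical, see \cite{Go,Earle,BB}. The idea that automorphic forms become algebraic when composed with a period map goes back to Griffiths \cite{Gr}, see also Sommese \cite{So}, and far more precise estimates for Hodge norms than ours are due to Schmid \cite{Schmid}. The contribution of this note is the observation that a crude form of these ideas settles the problem, and that this form has a short direct proof.

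\section{Separating periods by Poincar\'e series}\label{sec:Poinc}

In this section, $\Lambda$ is any lattice of signature $(2,r-2)$, $r\geq2$, and $\Gamma\coloneqq\OO(\Lambda)$. The groups $\Gamma$ and $\CC^*$ act on the complex manifold
$$\tD\coloneqq\{x\in\Lambda\otimes\CC\mid (x.x)=0,\ (x.\bar x)>0\},$$
the cone over the period domain. We write $x\sim y$ if $x$ and $y$ lie in the same connected component of $\tD$, and we call $x\in\tD$ a \emph{unit vector} if $(x.\bar x)=1$.

\subsection{} Let $x$ be a unit vector. Any $\alpha\in\Lambda\otimes\CC$ decomposes as $\alpha=\lambda x+\mu\bar x+z$ with $\lambda=(\alpha.\bar x)$, $\mu=(\alpha.x)$, and $z$ orthogonal to $x$ and $\bar x$. The orthogonal complement of the positive plane $\langle{\rm Re}(x),{\rm Im}(x)\rangle\subset\Lambda\otimes\RR$ is negative definite. Therefore,
\begin{equation}\label{eqn:norm}
\|\alpha\|_x^2\coloneqq|\lambda|^2+|\mu|^2-(z.\bar z)=2|(\alpha.\bar x)|^2+2|(\alpha.x)|^2-(\alpha.\bar\alpha)
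\end{equation}
defines a hermitian norm. It satisfies $\|\bar\alpha\|_x=\|\alpha\|_x=\|\gamma\alpha\|_{\gamma x}$ for $\gamma\in\Gamma$ and, by Cauchy--Schwarz, $|(\alpha.\beta)|\leq\|\alpha\|_x\|\beta\|_x$.

\begin{lem}\label{lem:linalg}
Let $x\sim y$ be unit vectors. Then:
\begin{itemize}
\item[(i)] $|(x.\bar y)|\geq1$, with equality if and only if $y\in\CC x$;
\item[(ii)] $\|\alpha\|_y\leq5\,|(x.\bar y)|\cdot\|\alpha\|_x$ for all $\alpha\in\Lambda\otimes\CC$.
\end{itemize}
\end{lem}

\begin{proof}
Write $y=\lambda x+\mu\bar x+z$ as above, so that $|\lambda|=|(x.\bar y)|$. The equations $(y.\bar y)=1$ and $(y.y)=0$ give
$$|\lambda|^2+|\mu|^2=1+\|z\|_x^2\quad\text{and}\quad2|\lambda\mu|=|(z.z)|\leq\|z\|_x^2.$$
Hence, $(|\lambda|-|\mu|)^2\geq1$. The unit vectors $y\sim x$ form a connected set, and $|\lambda|-|\mu|=1$ for $y=x$. Thus, $|\lambda|\geq1+|\mu|$ for all of them. If $|\lambda|=1$, then $\mu=0$ and $z=0$. This proves (i).

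Moreover, $\|y\|_x^2=2|\lambda|^2+2|\mu|^2-1\leq4|\lambda|^2$. So, (\ref{eqn:norm}) for the unit vector $y$ yields $\|\alpha\|_y^2\leq(4\|y\|_x^2+1)\,\|\alpha\|_x^2\leq17|\lambda|^2\|\alpha\|_x^2$, which proves (ii).
\end{proof}

\subsection{} The next result is all we need to know about automorphic forms.

\begin{prop}\label{prop:Poinc}
Let $v,w\in\tD$ with $w\notin\CC^*\Gamma v$. Then there exists a $\Gamma$-invariant holomorphic function $F\colon\tD\to\CC$ that vanishes on $\CC^*\Gamma v$, does not vanish at $w$, and satisfies
\begin{equation}\label{eqn:bound}
|F(x)|\leq C\,(x.\bar x)^{-k/2}\quad\text{for all }x\in\tD
\end{equation}
with some constants $C,k>0$.
\end{prop}

\begin{proof}
We may assume that $v$ and $w$ are unit vectors. For an integer $k>2r^2$ consider the Poincar\'e series
$$P_v(x)\coloneqq\sum_{\gamma\in\Gamma,\ \gamma v\sim x}(x.\gamma\bar v)^{-k}.$$

To bound it, let $x$ be a unit vector and $R\geq1$. If $\gamma$ and $\delta$ both belong to
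$$S(x,R)\coloneqq\{\gamma\in\Gamma\mid\gamma v\sim x,\ |(x.\gamma\bar v)|\leq R\},$$
then two applications of Lemma \ref{lem:linalg} (ii) show
$$\|\delta^{-1}\gamma\alpha\|_v=\|\gamma\alpha\|_{\delta v}\leq5R\,\|\gamma\alpha\|_x\leq25R^2\|\gamma\alpha\|_{\gamma v}=25R^2\|\alpha\|_v.$$
So, in a fixed basis of $\Lambda$, the $r^2$ entries of the integral matrix $\delta^{-1}\gamma$ are bounded by a constant times $R^2$. Keeping $\delta$ fixed, we find
\begin{equation}\label{eqn:count}
|S(x,R)|\leq C_vR^{2r^2}
\end{equation}
with $C_v$ independent of $x$ and $R$. Grouping the terms of the series according to $2^j\leq|(x.\gamma\bar v)|<2^{j+1}$, where $j\geq0$ by Lemma \ref{lem:linalg} (i), one obtains
$$\sum_{\gamma v\sim x}|(x.\gamma\bar v)|^{-k}\leq C_v\sum_{j\geq0}2^{2r^2(j+1)-kj}<\infty.$$
By homogeneity, the series converges absolutely on all of $\tD$, and its partial sums satisfy (\ref{eqn:bound}) with a common constant. Thus, $P_v$ satisfies (\ref{eqn:bound}) and, by Montel's theorem, is holomorphic. By construction, it is $\Gamma$-invariant and homogeneous of degree $-k$. The same holds for $P_w$ and hence for
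$$F\coloneqq P_v(v)\cdot P_w-P_w(v)\cdot P_v.$$
As $F(v)=0$, this function vanishes on $\CC^*\Gamma v$.

It remains to choose $k$ such that $F(w)\neq0$. The group $G_v\coloneqq\{\gamma\mid\gamma v\in\CC v\}=S(v,1)$ is finite by (\ref{eqn:count}), and so is $G_w$. Let $k$ tend to infinity through multiples of $|G_v|\cdot|G_w|$. By dominated convergence, in each of the four series $P_v(v)$, $P_v(w)$, $P_w(v)$, $P_w(w)$ the sum of the terms of absolute value $<1$ tends to zero. By Lemma \ref{lem:linalg} (i) and the assumption on $w$, there are no other terms in $P_v(w)$ and $P_w(v)$. In $P_v(v)$ the other terms are indexed by $G_v$, and each equals $1$, because $G_v$ acts on $\CC v$ by $k$-th roots of unity. The same applies to $P_w(w)$. Therefore, $F(w)$ tends to $|G_v|\cdot|G_w|\neq0$.
\end{proof}

\section{Polynomial growth in algebraic families}\label{sec:growth}

Let $B\subset\CC^m$ be a smooth irreducible closed subvariety. A function $g\colon B\to\CC$ has \emph{polynomial growth} if $|g(t)|\leq C(1+|t|)^A$ for some constants $A,C>0$.

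\subsection{} We use Liouville's theorem in the following standard form.

\begin{lem}\label{lem:Liouville}
A holomorphic function $g\colon B\to\CC$ of polynomial growth that vanishes on a Zariski dense subset $Z\subset B$ is identically zero.
\end{lem}

\begin{proof}
By Noether normalization, there is a finite surjective morphism $p\colon B\to\CC^e$. It is an unramified covering over a dense Zariski open set $U\subset\CC^e$. The coordinates of $t\in B$ satisfy monic equations whose coefficients are polynomials in $p(t)$, so $|t|$ is bounded by a polynomial in $|p(t)|$. Hence, the holomorphic function
$$h(s)\coloneqq\prod_{p(t)=s}g(t),\quad s\in U,$$
is bounded by a polynomial in $|s|$. By Riemann's extension theorem and Liouville's theorem, $h$ is a polynomial. It vanishes on the Zariski dense set $p(Z)\cap U$, and so $h=0$. Over a small ball in $U$ the factors of $h$ are holomorphic functions, one of which must then be zero. Thus, $g$ vanishes on a non-empty open subset of the connected manifold $B$.
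\end{proof}

\subsection{}\label{sec:BB} Let us collect the basic facts about a compact hyperk\"ahler manifold $X$ of dimension $2n$, see \cite{Beau,Fu} or \cite[Sect.\ 1]{HuyHK}. By definition, $X$ is K\"ahler and simply connected, and $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. In particular, $H^2(X,\ZZ)$ is torsion free and $\Pic(X)$ injects into it. The Beauville--Bogomolov form makes $H^2(X,\ZZ)$ a lattice of signature $(3,b_2-3)$ and satisfies the Fujiki relation $\int_X\alpha^{2n}=c\,(\alpha.\alpha)^n$ with $c>0$. Both the form and $c$ are locally constant in families. One has $(\sigma.\sigma)=0$ and $(\sigma.\bar\sigma)>0$, the space $H^{1,1}(X)$ is orthogonal to $\sigma$ and $\bar\sigma$, and ample classes have positive square. So, for $L$ ample, $T(X)\subset L^\perp$ are non-degenerate lattices of signature $(2,\ast)$ whose complexifications contain $\sigma$.

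For the rest of this section, we fix a closed subvariety $\kx\subset\PP^N\times B$ that is smooth over $B$ with hyperk\"ahler fibres $\kx_t$ of dimension $2n$. We also fix an algebraic section $\sigma\in H^0(\kx,\Omega^2_{\kx/B})$ whose restriction $\sigma_t$ to every fibre is symplectic.

\begin{lem}\label{lem:growth}
The function $t\mapsto(\sigma_t.\bar\sigma_t)^{-1}$ has polynomial growth.
\end{lem}

\begin{proof}
Let $u=(u_0,\ldots,u_N)$ be the homogeneous coordinates on $\PP^N$. By Serre's theorems, for $a\gg0$ the bundle $\Omega^{2n}_{\PP^N}(a)$ is generated by finitely many global sections $\eta_j$ and, $B$ being affine, every section of $\ko_\kx(a)$ extends to $\PP^N\times B$. Since $\sigma^n$ trivializes $\Omega^{2n}_{\kx/B}$, we can write
$$\eta_j|_{\kx_t}=f_j(t,u)\cdot\sigma_t^n$$
with polynomials $f_j\in\CC[t,u]$ that are homogeneous of degree $a$ in $u$.

The smooth form $\Theta\coloneqq|u|^{-2a}\sum\eta_j\wedge\bar\eta_j$ on $\PP^N$ restricts to a positive volume form on every $2n$-dimensional complex subspace of every tangent space. These subspaces form a compact set. So, there is a constant $C$ such that the Fubini--Study form $\omega$ satisfies $\omega^{2n}\leq C\,\Theta$ on all of them. Integration over $\kx_t$ gives
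$$1\leq\deg(\kx_t)=\int_{\kx_t}\omega^{2n}\leq C\cdot\Big(\max_{|u|=1}\sum_j|f_j(t,u)|^2\Big)\cdot\int_{\kx_t}(\sigma_t\bar\sigma_t)^n.$$
The maximum has polynomial growth in $t$. By the Fujiki relation for $\sigma_t+\bar\sigma_t$, the last integral is a constant multiple of $(\sigma_t.\bar\sigma_t)^n$.
\end{proof}

\subsection{}\label{sec:period} The lattices ${\rm c}_1(\ko(1))^\perp\subset H^2(\kx_t,\ZZ)$ form a local system on $B$. Let $\Lambda$ be its typical fibre, and let $\Gamma$ and $\tD$ be as in Section \ref{sec:Poinc}. A trivialization of the local system over a ball in $B$ turns the class of $\sigma_t$ into a vector $x(t)\in\tD$ that depends holomorphically on $t$. Changing the trivialization changes $x(t)$ by an element of $\Gamma$.

\begin{cor}\label{cor:const}
Assume that for some $v\in\tD$ the set $Z\coloneqq\{t\in B\mid x(t)\in\CC^*\Gamma v\}$ is Zariski dense. Then the line $\CC\cdot x(t)$ is locally constant on $B$.
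\end{cor}

\begin{proof}
Suppose that there is a point $t_0\in B\setminus Z$, and let $F$ be as in Proposition \ref{prop:Poinc} for $w=x(t_0)$. As $F$ is $\Gamma$-invariant, $g(t)\coloneqq F(x(t))$ is a well defined holomorphic function on $B$. It has polynomial growth by (\ref{eqn:bound}) and Lemma \ref{lem:growth}, and it vanishes on $Z$ but not at $t_0$. This contradicts Lemma \ref{lem:Liouville}.

Hence, $Z=B$. On any ball in $B$, the continuous map $t\mapsto[x(t)]\in\PP(\Lambda\otimes\CC)$ thus takes values in the countable set $\Gamma\cdot[v]$ and is, therefore, constant.
\end{proof}

\section{Finiteness of polarizations}\label{sec:fin}

It remains to show that a counterexample to Theorem \ref{thm:T} would produce a family to which Corollary \ref{cor:const} applies.

\subsection{}\label{sec:inputs} We quote two classical theorems.

\smallskip

-- \emph{Boundedness} \cite{KM,Mat}. Given $n$ and $d$, there is an $\ell>0$ with the following property. For all projective manifolds $X$ of dimension $2n$ with trivial canonical bundle and all ample $L$ with $(L)^{2n}=d$, the line bundle $L^\ell$ is very ample without higher cohomology. Moreover, these $(X,L)$ have only finitely many Hilbert polynomials.

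\smallskip

-- \emph{Local Torelli} \cite[Thm.\ 5]{Beau}. The period map of the Kuranishi family of a compact hyperk\"ahler manifold is a local embedding. Hence, a family of such manifolds over a smooth base along which the line $H^{2,0}\subset H^2$ is locally constant is locally trivial in the analytic topology.

\smallskip

We also need a fact about lattices. It is the easy case of \cite[Satz 30.2]{Kneser}, which plays the same role in \cite{Huy}.

\begin{lem}\label{lem:lattice}
Let $T$ and $\Lambda$ be lattices of signature $(2,\ast)$. Then the isometric embeddings $T\hookrightarrow\Lambda$ form finitely many $\OO(\Lambda)$-orbits.
\end{lem}

\begin{proof}
For any embedding, $K\coloneqq T^\perp\subset\Lambda$ is negative definite of fixed rank. The group $\Lambda/(T\oplus K)$ injects into $T^*/T$, and so $|\disc(K)|\leq|\disc(T)\cdot\disc(\Lambda)|$. By Hermite's theorem \cite[Ch.\ 9]{Cassels}, there are only finitely many definite lattices of given rank and bounded discriminant. For each such $K$, only finitely many lattices lie between $T\oplus K$ and its dual. Two embeddings that lead to the same $K$ and the same overlattice differ by an isometry of $\Lambda$.
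\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:T}} Suppose that $(X_i,L_i)$, $i=1,2,\ldots$, are pairwise non-isomorphic polarized hyperk\"ahler manifolds of dimension $2n$ and degree $d$, with Hodge isometries $T(X_0)\cong T(X_i)$. By boundedness, after passing to a subsequence, the $L_i^\ell$ embed the $X_i$ into the same $\PP^N$ with the same Hilbert polynomial. As $\Pic(X_i)$ is torsion free, the pairs $(X_i,L_i^\ell)$ are still pairwise non-isomorphic. In particular, they define distinct points $t_i$ of one Hilbert scheme.

Among the Zariski closed subsets that contain infinitely many $t_i$, choose a minimal one $B$, give it the reduced structure, and discard the $t_i\notin B$. By minimality, $B$ is irreducible and
\begin{equation}\label{eqn:dense}
\text{every infinite subset of }\{t_i\}\text{ is Zariski dense in }B.
\end{equation}
Replacing $B$ by a non-empty Zariski open subset loses only finitely many $t_i$ and preserves (\ref{eqn:dense}). So, we may assume that $B$ and the universal family $\pi\colon\kx\to B$ are smooth. Then all fibres are simply connected with $h^{2,0}=1$, and $\pi_*\Omega^2_{\kx/B}$ is a line bundle compatible with base change. After shrinking $B$, it has a generator $\sigma$. The set of $t$ for which $\sigma_t$ is not symplectic is Zariski closed and contains no $t_i$. Passing to an affine open subset of its complement, we arrive at the situation of Section \ref{sec:growth}.

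In the notation of Section \ref{sec:period}, the isometric embedding
$$T(X_0)\cong T(X_i)\subset L_i^\perp\cong\Lambda$$
maps $H^{2,0}(X_0)$ to the line $\CC\cdot x(t_i)$. By Lemma \ref{lem:lattice}, infinitely many of the $x(t_i)$ therefore lie in a single orbit $\CC^*\Gamma v$. By (\ref{eqn:dense}) and Corollary \ref{cor:const}, the line $H^{2,0}(\kx_t)$ is locally constant, and by the local Torelli theorem $\pi$ is locally trivial.

A trivialization over a ball preserves the integral class ${\rm c}_1(\ko(1))$ and hence the line bundle $\ko(1)$ on the fibres. As $B$ is connected, all $(\kx_t,\ko(1))$ are isomorphic. But the $(X_i,L_i^\ell)$ are among them, a contradiction.\qed

\subsection{} We end with two comments.

\smallskip

-- Neither of the theorems in Section \ref{sec:inputs} contains the finiteness. Matsusaka's theorem holds for all polarized manifolds with a fixed Hilbert polynomial, including blow-ups of K3 surfaces, for which the analogue of Theorem \ref{thm:main} is false \cite[Sect.\ 1.6]{Huy}. The local Torelli theorem holds also in non-algebraic families, where one manifold can recur on a dense set of parameters \cite[Sect.\ 0.5]{Huy}. The passage from discrete to finite takes place in Corollary \ref{cor:const}.

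\smallskip

-- Lemma \ref{lem:linalg} depends on the signature $(2,r-2)$, i.e.\ on $h^{2,0}=1$. For this reason the argument, as it stands, does not recover the results of \cite{Sz,Se1} on Calabi--Yau manifolds.

\end{document}
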